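\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\b{{\beta}}
\def\g{{\gamma}}
\def\k{{\kappa}}
\def\l{{\lambda}}
\def\th{{\theta}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\sH{{\mathsf H}}
\def\sK{{\mathsf K}}
\def\sP{{\mathsf P}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CV{{\mathcal V}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Hahn and Krawtchouk kernels]
{Kernels for the Hahn and Krawtchouk polynomials by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hahn, Krawtchouk, several variables, reproducing kernels, Poisson kernels}
\subjclass[2020]{33C50, 33C70}

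\begin{abstract}
A short proof is given of the closed-form formula for the reproducing kernels of the Hahn
polynomials of several variables. The terms of the formula satisfy a two-term recurrence under a
difference operator, and this makes the sum telescope. The nonnegativity of the Poisson kernel
follows from the same operator and the binomial series of a square root. The argument covers all
parameters, applies directly to the Krawtchouk polynomials, and needs no explicit orthogonal
basis, integral or hypergeometric summation.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d,N\ge1$ and let $\ZZ_N^{d+1}:=\{x\in\NN_0^{d+1}:|x|=N\}$, where
$|x|=x_1+\cdots+x_{d+1}$. Given $\k\in\RR^{d+1}$ with all $\k_i>-1$, put
\[
  \th_i:=\k_i+1,\qquad \l:=|\th|=|\k|+d+1>0 .
\]
The Hahn polynomials of $d$ variables are the orthogonal polynomials for
\begin{equation}\label{eq:ipH}
 \la f,g\ra_\sH:=\frac{N!}{(\l)_N}\sum_{x\in\ZZ_N^{d+1}}f(x)g(x)\sH(x),
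 \qquad \sH(x):=\prod_{i=1}^{d+1}\frac{(\th_i)_{x_i}}{x_i!},
\end{equation}
where $(a)_n=a(a+1)\cdots(a+n-1)$. Given $\rho\in(0,1)^{d+1}$ with $|\rho|=1$, the Krawtchouk
polynomials are those for
\begin{equation}\label{eq:ipK}
 \la f,g\ra_\sK:=N!\sum_{x\in\ZZ_N^{d+1}}f(x)g(x)\sK(x),
 \qquad \sK(x):=\prod_{i=1}^{d+1}\frac{\rho_i^{x_i}}{x_i!}.
\end{equation}
In both cases $\la1,1\ra=1$. For either weight, write $\CV_n$ for the space of orthogonal
polynomials of degree $n$. Its reproducing kernel $\sP_n$ and the Poisson kernel $\Phi_r$ are
\[
  \sP_n(x,y):=\sum_\nu Q_\nu(x)Q_\nu(y),\qquad \Phi_r(x,y):=\sum_{n=0}^N\sP_n(x,y)r^n,
\]
where $\{Q_\nu\}$ is any orthonormal basis of $\CV_n$.

The main theorem of Xu \cite[Theorem 4.4]{X15} is a closed-form formula for the Hahn kernel
$\sP_n$ as a combination of elementary kernels $\CE_0,\ldots,\CE_n$. It is applied there to show
that $\Phi_r\ge0$, and the Krawtchouk case is reached by a limit. The formula was obtained
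earlier by Griffiths and Span\`o \cite[Proposition 3.5]{GS13}, and for $d=1$ it is a product
formula of Gasper \cite{G}. Both \cite{X15} and \cite{GS13} work from the Jacobi polynomials on
the simplex. Xu uses an explicit basis with its norms and generating function, the integral
formula of \cite{X98} for the Jacobi kernel, analytic continuation in $\k$, and the reduction of a
double sum. Griffiths and Span\`o find the Jacobi kernel by diagonalizing a family of P\'olya urn
kernels and inverting the triangular matrix of their eigenvalues, and then pass to the Hahn kernel
by integrating against Dirichlet measures.

The purpose of this paper is to prove these results by an elementary argument on $\ZZ_N^{d+1}$
alone. A difference operator $\CB$ acts on $\CV_n$ as a scalar $b_n$ and satisfies
\[
   (\CB-b_k)\,\CE_k=(N-k+1)^2\,\CE_{k-1}.
\]
Since $\CE_N$ is a multiple of the kernel of the identity, every $\CE_k$ is the kernel of a
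product of factors $\CB-b_j$. The closed-form formula is then a telescoping identity for a
polynomial of one variable, namely Newton's form of a Lagrange basis polynomial. The
nonnegativity of $\Phi_r$ does not even require the formula.

Several ingredients are known, although we prove all that we use. Up to an affine change, $\CB$
generates the Moran model, whose eigenfunctions were found by Karlin and McGregor \cite{KM}. Its
factorization into raising and lowering operators is standard; see \cite{S}, and \cite{R} for the
underlying representation theory. Identity \eqref{eq:Bm} below is a form of the duality between
this model and a death process \cite{EG,GS10}. The recurrence for $\CE_k$ is a discrete analogue of
the relation between consecutive Bernstein--Durrmeyer operators \cite{BX}. Reaching a Poisson
kernel through a square root of the generator is Bochner's idea of subordination, applied to the
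Jacobi polynomials in \cite[Section 4]{GS10}. For the history of the Krawtchouk kernels and other
proofs, see \cite{DG}. Our contribution is the short derivation of the kernel formulas from the
recurrence, and the finite form of the subordination argument.

Section 2 fixes the notation and treats the operator $\CB$. The two theorems on the Hahn kernels
are proved in Section 3, and their Krawtchouk counterparts in Section 4.

\section{Orthogonal polynomials of several variables}

\subsection{Notations}
Let $e_1,\ldots,e_{d+1}$ be the standard basis of $\RR^{d+1}$. For $\g\in\NN_0^{d+1}$ we write
$\g!=\prod_i\g_i!$, $(x)_\g=\prod_i(x_i)_{\g_i}$ and
\[
  \binom x\g:=\prod_{i=1}^{d+1}\binom{x_i}{\g_i}=\frac{(-1)^{|\g|}(-x)_\g}{\g!}.
\]
A term such as $x_if(x-e_i)$ is read as zero when $x_i=0$.

Let $\Pi_n$ be the space of functions on $\ZZ_N^{d+1}$ given by polynomials of degree at most $n$,
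with $\Pi_{-1}=\{0\}$. It is spanned by the functions $\binom x\g$ with $|\g|\le n$, and $\CV_n$ is
the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$. If $|\g|=N$, then
$\binom x\g=\delta_{x,\g}$ on $\ZZ_N^{d+1}$. Hence $\Pi_N=\CV_0\oplus\cdots\oplus\CV_N$ is the space
of all functions on $\ZZ_N^{d+1}$.

\subsection{A difference operator for the Hahn polynomials}
Until the end of Section 3 the inner product is \eqref{eq:ipH}. For $f\in\Pi_N$,
$z\in\ZZ_{N-1}^{d+1}$ and $x\in\ZZ_N^{d+1}$, define
\[
  \CD f(z):=\sum_{j=1}^{d+1}(\th_j+z_j)f(z+e_j),\qquad
  \CB f(x):=\sum_{i=1}^{d+1}x_i\,(\CD f)(x-e_i).
\]
We also set
\[
  m_\g(x):=\frac1{\sH(\g)}\binom x\g,\qquad b_k:=(N-k)(N+k+\l-1).
\]

\begin{lem}\label{lem:B}
The operator $\CB$ is self-adjoint. For $|\g|=k\le N$,
\begin{equation}\label{eq:Bm}
  (\CB-b_k)\,m_\g=(N-k+1)\sum_{j=1}^{d+1}\g_j\,m_{\g-e_j}.
\end{equation}
\end{lem}

\begin{proof}
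Since $(z_i+1)\sH(z+e_i)=(\th_i+z_i)\sH(z)$, the substitution $x=z+e_i$ gives
\[
  \sum_{|x|=N}\CB f(x)\,g(x)\,\sH(x)=\sum_{|z|=N-1}\CD f(z)\,\CD g(z)\,\sH(z),
\]
which is symmetric in $f$ and $g$. Next we have
\begin{align}
  (\th_j+z_j)\,m_\g(z+e_j)&=(\th_j+z_j+\g_j)\,m_\g(z)+\g_j\,m_{\g-e_j}(z),\label{eq:up}\\
  x_i\,m_\g(x-e_i)&=(x_i-\g_i)\,m_\g(x).\label{eq:down}
\end{align}
The second identity is clear, and so is the first if $\g_j=0$. If $\g_j\ge1$, removing the common
factor $m_{\g-e_j}(z)/(\th_j+\g_j-1)$ reduces \eqref{eq:up} to
\[
  (\th_j+z_j)(z_j+1)=(\th_j+z_j+\g_j)(z_j-\g_j+1)+\g_j(\th_j+\g_j-1).
\]
Summing \eqref{eq:up} over $j$ gives $\CD m_\g=(N+k+\l-1)m_\g+\sum_j\g_jm_{\g-e_j}$. Summing
\eqref{eq:down} over $i$ shows that the remaining step in $\CB$ multiplies $m_\g$ by $N-k$ and each
$m_{\g-e_j}$ by $N-k+1$.
\end{proof}

\begin{cor}\label{cor:eigen}
If $Q\in\CV_n$, then $\CB Q=b_nQ$.
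\end{cor}

\begin{proof}
By \eqref{eq:Bm}, $\CB-b_n$ maps $\Pi_n$ into $\Pi_{n-1}$. Thus $g=(\CB-b_n)Q$ and $(\CB-b_n)g$ lie
in $\Pi_{n-1}$, and $\la g,g\ra_\sH=\la Q,(\CB-b_n)g\ra_\sH=0$.
\end{proof}

\section{Kernels for the Hahn polynomials}

Operators applied to a kernel always act on its first variable.

\begin{defn}
For $0\le k\le N$ and $x,y\in\ZZ_N^{d+1}$, let
\[
  \CE_k(x,y):=\sum_{|\g|=k}\frac{(-x)_\g(-y)_\g}{(\th)_\g\,\g!}
   =\sum_{|\g|=k}m_\g(x)\binom y\g .
\]
\end{defn}

In particular, $\CE_N(x,y)=\delta_{x,y}/\sH(x)$. Therefore $\frac{(\l)_N}{N!}\CE_N$ reproduces every
function on $\ZZ_N^{d+1}$, that is,
\begin{equation}\label{eq:EN}
  \CE_N=\frac{N!}{(\l)_N}\sum_{n=0}^N\sP_n .
\end{equation}

\begin{lem}\label{lem:rec}
For $1\le k\le N$, $(\CB-b_k)\CE_k=(N-k+1)^2\CE_{k-1}$. Consequently,
\begin{equation}\label{eq:Ek}
   \CE_k=\frac1{((N-k)!)^2}\prod_{j=k+1}^N(\CB-b_j)\,\CE_N,\qquad 0\le k\le N.
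\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{eq:Bm} by $\binom y\g$ and sum over $|\g|=k$. On the right, the coefficient of
$m_\b$, $|\b|=k-1$, is $N-k+1$ times
\[
  \sum_j(\b_j+1)\binom y{\b+e_j}=\sum_j(y_j-\b_j)\binom y\b=(N-k+1)\binom y\b . \qedhere
\]
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 4.4]{X15}.

\begin{thm}\label{thm:main}
Let $\k_i>-1$ for all $i$. For $0\le n\le N$ and $x,y\in\ZZ_N^{d+1}$,
\begin{equation}\label{eq:main}
 \sP_n(x,y)=\frac{(-N)_n(\l)_N(\l)_n}{n!\,(\l)_{N+n}}\,\frac{2n+\l-1}{n+\l-1}
   \sum_{k=0}^n\frac{(-n)_k(n+\l-1)_k}{(-N)_k(-N)_k}\,\CE_k(x,y),
\end{equation}
where $(2n+\l-1)/(n+\l-1)$ is read as $1$ if $n=0$.
\end{thm}

\begin{proof}
Let $S$ denote the sum in \eqref{eq:main}. Since $b_n-b_j=(j-n)(j+n+\l-1)$, we have
$(-n)_k(n+\l-1)_k=\prod_{j<k}(b_n-b_j)$; here and below $j$ ranges over $\{0,\ldots,N\}$. Hence, by
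\eqref{eq:Ek} and $(-N)_k=(-1)^kN!/(N-k)!$,
\[
  S=\frac1{(N!)^2}\,p(\CB)\,\CE_N,\qquad
  p(t):=\sum_{k=0}^n\prod_{j<k}(b_n-b_j)\prod_{j>k}(t-b_j).
\]
Put $u_k=\prod_{j<k}(b_n-b_j)\prod_{j\ge k}(t-b_j)$. The $k$-th term of $p(t)$, multiplied by
$t-b_n$, is $u_k-u_{k+1}$, and $u_{n+1}=0$. So $(t-b_n)p(t)=u_0$, that is,
\[
   p(t)=\prod_{j\ne n}(t-b_j).
\]
By Corollary \ref{cor:eigen}, $p(\CB)$ annihilates every $\sP_j$ with $j\ne n$. Thus
\eqref{eq:EN} gives
\[
   S=\frac{p(b_n)}{N!\,(\l)_N}\,\sP_n .
\]
This is \eqref{eq:main}, because
\[
  p(b_n)=\prod_{j\ne n}(j-n)\prod_{j\ne n}(j+n+\l-1)
   =\frac{n!\,N!}{(-N)_n}\cdot\frac{(\l)_{N+n}}{(\l)_n}\,\frac{n+\l-1}{2n+\l-1}\ne0. \qedhere
\]
\end{proof}

The next result is \cite[Theorem 4.6]{X15}.

\begin{thm}\label{thm:poisson}
Let $\k_i>-1$ for all $i$. Then $\Phi_r(x,y)\ge0$ for $x,y\in\ZZ_N^{d+1}$ and $0\le r\le1$, and
$\Phi_1=\frac{(\l)_N}{N!}\CE_N$.
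\end{thm}

\begin{proof}
The last statement is \eqref{eq:EN}, and $\Phi_0=1$. Let $0<r\le1$ and let $\pi_n$ be the
orthogonal projection onto $\CV_n$. Regard operators as matrices indexed by $\ZZ_N^{d+1}$. The
$(x,y)$ entry of $\sum_nr^n\pi_n$ is a positive multiple of $\Phi_r(x,y)$, so we must show that
this matrix has nonnegative entries. The matrices $\CB$ and $\pi_0$ have this property by their
definitions.

Let $c=2N+\l-1>0$. Then $c^2-4b_n=(2n+\l-1)^2$, so that $0\le4b_n/c^2\le1$. The binomial series
$1-\sqrt{1-s}=\sum_{j\ge1}a_js^j$ converges on $[0,1]$ and has positive coefficients. By
Corollary \ref{cor:eigen}, the series in
\[
  \CA:=\max\{1-\l,0\}\,\pi_0+\frac c2\sum_{j\ge1}a_j\Big(\frac{4\CB}{c^2}\Big)^j
\]
converges. The matrix $\CA$ has nonnegative entries, and it acts on $\CV_n$ as the scalar
\[
  \max\{1-\l,0\}\,\delta_{n,0}+\frac{c-|2n+\l-1|}2=N-n .
\]
Hence $\sum_nr^n\pi_n=r^N\exp\big(\log(1/r)\,\CA\big)$, which has nonnegative entries by the
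exponential series.
\end{proof}

\section{Kernels for the Krawtchouk polynomials}

In this section $\CV_n$, $\sP_n$ and $\Phi_r$ refer to \eqref{eq:ipK}. For $0\le k\le N$ let
\[
  \CF_k(x,y):=\sum_{|\g|=k}\frac{(-x)_\g(-y)_\g}{\rho^\g\,\g!},\qquad
  \rho^\g:=\prod_i\rho_i^{\g_i}.
\]
The following theorem combines Theorems 5.3 and 5.5 of \cite{X15}.

\begin{thm}
For $0\le n\le N$ and $x,y\in\ZZ_N^{d+1}$,
\begin{align}
  \sP_n(x,y)&=\frac{(-N)_n}{n!}\sum_{k=0}^n\frac{(-n)_k}{(-N)_k(-N)_k}\,\CF_k(x,y),\label{eq:PK}\\
  \Phi_r(x,y)&=\sum_{k=0}^N\frac{(-1)^k}{(-N)_k}\,\CF_k(x,y)\,r^k(1-r)^{N-k}.\label{eq:PhiK}
\end{align}
In particular, $\Phi_r(x,y)\ge0$ for $0\le r\le1$.
\end{thm}

\begin{proof}
In the definitions of $\CD$ and $m_\g$, replace $\th_j+z_j$ by $\rho_j$ and $\sH$ by $\sK$. Then
$(z_i+1)\sK(z+e_i)=\rho_i\sK(z)$, identity \eqref{eq:down} is unchanged, and \eqref{eq:up} is
replaced by Pascal's rule
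\[
  \rho_j\,m_\g(z+e_j)=\rho_j\,m_\g(z)+\g_j\,m_{\g-e_j}(z).
\]
So Lemma \ref{lem:B}, Corollary \ref{cor:eigen} and Lemma \ref{lem:rec} hold, with the same proofs,
for $b_k=N-k$ and with $\CF_k$ in place of $\CE_k$. Also $\CF_N=N!\sum_n\sP_n$. Now
$b_n-b_j=j-n$, and the telescoping in the proof of Theorem \ref{thm:main} shows that the sum in
\eqref{eq:PK} equals $p(b_n)\sP_n/N!$, where $p(b_n)=n!\,N!/(-N)_n$. This proves \eqref{eq:PK}.

Since $\prod_{j>k}(j-n)=(N-k)!\binom{N-n}{N-k}$, identity \eqref{eq:Ek} now reads
\[
  \frac{(-1)^k}{(-N)_k}\,\CF_k=\frac{(N-k)!}{N!}\,\CF_k=\sum_{n=0}^N\binom{N-n}{N-k}\sP_n .
\]
Multiplying by $r^k(1-r)^{N-k}$ and summing over $k$ gives \eqref{eq:PhiK} by the binomial theorem.
Finally, $\CF_k(x,y)=\sum_{|\g|=k}\binom x\g\binom y\g/\sK(\g)\ge0$, so every term of
\eqref{eq:PhiK} is nonnegative for $0\le r\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX}
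H. Berens and Y. Xu,
On Bernstein--Durrmeyer polynomials with Jacobi weights,
in \textit{Approximation Theory and Functional Analysis}, Academic Press, Boston, 1991, 25--46.

\bibitem{DG}
P. Diaconis and R. Griffiths,
Reproducing kernel orthogonal polynomials on the multinomial distribution,
arXiv:1802.07122.

\bibitem{EG}
A. M. Etheridge and R. C. Griffiths,
A coalescent dual process in a Moran model with genic selection,
\textit{Theor. Popul. Biol.} \textbf{75} (2009), 320--330.

\bibitem{G}
G. Gasper,
Nonnegativity of a discrete Poisson kernel for the Hahn polynomials,
\textit{J. Math. Anal. Appl.} \textbf{42} (1973), 438--451.

\bibitem{GS10}
R. C. Griffiths and D. Span\`o,
Diffusion processes and coalescent trees,
arXiv:1003.4650.

\bibitem{GS13}
R. C. Griffiths and D. Span\`o,
Orthogonal polynomial kernels and canonical correlations for Dirichlet measures,
\textit{Bernoulli} \textbf{19} (2013), 548--598.

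\bibitem{KM}
S. Karlin and J. McGregor,
Linear growth models with many types and multidimensional Hahn polynomials,
in \textit{Theory and Application of Special Functions}, Academic Press, New York, 1975, 261--288.

\bibitem{R}
H. Rosengren,
Multivariable orthogonal polynomials and coupling coefficients for discrete series representations,
\textit{SIAM J. Math. Anal.} \textbf{30} (1999), 233--272.

\bibitem{S}
F. Scarabotti,
The tree method for multidimensional $q$-Hahn and $q$-Racah polynomials,
arXiv:0912.4357.

\bibitem{X98}
Y. Xu,
Summability of Fourier orthogonal series for Jacobi weight functions on the simplex in $\RR^d$,
\textit{Proc. Amer. Math. Soc.} \textbf{126} (1998), 3027--3036.

\bibitem{X15}
Y. Xu,
Hahn, Jacobi, and Krawtchouck polynomials of several variables,
arXiv:1309.1510 (theorem numbers refer to the version of September 2013).

\end{thebibliography}

\end{document}
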